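\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Synthetic Control Without Stable Populations:\\ A Sharp Threshold for Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi, Sridhar, Misra and Blei justify synthetic control (SC) by viewing each state as a population of $R$ types of individuals. Their theorem asks for $n\ge R$ donors, and for populations whose composition never changes. How much change can the SC strategy tolerate? We let every population follow its own unknown, non-parametric path, with frequencies up to a fraction $b$ of the Nyquist frequency. The outcome mechanisms may jump arbitrarily between periods. We prove that the history of group averages identifies the counterfactual in almost every model if and only if
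\[
b+\frac1n<\frac1{R-1}.
\]
At $b=0$ this is the condition $n\ge R$. For $b>0$, identification holds although constant weights almost never exist. We also find (1) the sharp threshold $b<1/(R(R-1))$ when the donor populations are only assumed to span at the date of the intervention, and (2) the exact number of pre-intervention periods needed under polynomial drift, where the weights solve a linear system.
\end{abstract}

\section{Introduction}

Synthetic control (SC) methods \cite{AG03,ADH10} impute the untreated outcome of one unit from the outcomes of others. In the standard example, the \emph{target} is California, the \emph{intervention} is its 1988 tobacco program, and the \emph{donors} are 38 states without such a program. Weights are fitted to cigarette sales from 1970 to 1988 and then carried forward.

Why should the weights carry forward? Shi, Sridhar, Misra and Blei \cite{SSMB22} answer at the level of individuals. Suppose that people come in $R$ types, that people of one type behave alike in all states, and that the share of each type in each state is constant. With at least $R$ suitable donors, California's population is a fixed linear combination of the donor populations. So is its average outcome, however behavior changes over time.

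Constant shares are hard to defend over two decades. States age, urbanize and receive migrants, each at its own pace. The weights that describe California in 1970 need not describe it in 1989. Moreover, types are unobserved, so a movement in a state's average may reflect either a change in behavior or a change in who lives there.

This paper determines when the two can be separated well enough to identify the causal effect. The idea is that composition moves slowly, while behavior need not. We measure the speed of the drift by its bandwidth $b$. Stable populations are the case $b=0$, and each $b>0$ gives an infinite-dimensional class of paths.

First, we show that the counterfactual is identified in almost every model exactly when $b+1/n<1/(R-1)$, where $n$ is the number of donors (Theorem~\ref{thm:main}). This covers all values of $b$, $n$ and $R\ge2$, including the boundary. The stability assumption and the donor count of \cite{SSMB22} thus become a single inequality.

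Second, we drop genericity of the populations. If the donors are only known to span at the date of the intervention, the sharp condition is $b<1/(R(R-1))$ (Theorem~\ref{thm:every}).

Finally, these two results use an unbounded history, so we also treat panels of fixed length. Under polynomial drift we give the exact number of periods required, and explicit time-varying weights (Theorem~\ref{thm:finite}).

\paragraph{Organization.}
Section~\ref{sec:data} sets up the data and the estimand. Section~\ref{sec:model} introduces drifting populations, states the identification results and draws their implications. Section~\ref{sec:finite} treats finite panels, and Section~\ref{sec:disc} lists limitations. The proofs are in the appendices.

\subsection{Related Work}

The closest work is \cite{SSMB22}, whose model we use. Nazaret, Shi and Blei \cite{NSB23} extend it to continuous causes and bound the error when no exact weights exist. They keep the distribution of the causes fixed over time, as does the distributional model of \cite{Liu26}. Proximal approaches \cite{Shi21,ZVG23} allow a nonlinear link between donors and target, but the link is the same in all periods. Here the link changes in every period.

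Time-varying weights are not new. They appear in state-space versions of SC \cite{Bro15,Kli23}, and they are implied by factor models with time-varying loadings \cite{SW17,Ten26}. That literature develops estimators from stochastic or structured models for the coefficients, or from smoothing over a growing cross-section. We ask for exact identification with a fixed number of donors, and we know of no earlier necessary and sufficient condition.

Finally, the mathematics is related to blind identification of multichannel filters. Recovering polynomial relations among channels from their outputs is the idea of \cite{XLTK95,ALM97}, and our weights in Section~\ref{sec:finite} are of this kind. The degrees of such relations are the minimal indices of \cite{For75}, whose generic values are known \cite{VD18}. For $R=2$, the threshold in Theorem~\ref{thm:finite} agrees up to rounding with the optimal sample size for blind calibration in \cite{LLB16}. In all these works the unknown filter has finitely many parameters. To prove Theorem~\ref{thm:main} we develop an analytic substitute for one of the classical facts, the concavity of the ranks of Sylvester matrices \cite{BKAK78,VD18}.

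\section{Data and Problem Formulation}\label{sec:data}

\subsection{The Observed Data}
Group $j=0$ is the target, and $j=1,\dots,n$ are the donors. The target is treated in period $t=0$. The pre-intervention periods are all negative integers in Section~\ref{sec:model}, and $-T_0,\dots,-1$ in Section~\ref{sec:finite}. We see one average outcome per group and period. As in \cite{SSMB22}, we study identification and treat these averages as exact.

\subsection{Fine-Grained Potential Outcomes}
Individual $i$ in group $j$ has potential outcomes $Y_{ijt}(0),Y_{ijt}(1)$ and unobserved causes $X_{ijt}$. Put $\mu_{jt}=\E[Y_{ijt}(0)]$, the expectation being over the individuals of the group. There is no anticipation and no interference. The data therefore contain every $\mu_{jt}$ except $\mu_{00}$.

\subsection{Causal Estimand}
The estimand is $\E[Y_{i00}(1)]-\mu_{00}$, and its first term is observed. Given a class of models, we call a model \emph{identified} if every model in the class with the same observed $\mu_{jt}$ has the same $\mu_{00}$.

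\begin{remark}
This asks for more than the existence of weights: the observed data must determine the counterfactual. The competing model may be any member of the class, however degenerate.
\end{remark}

\section{A Fine-Grained Model with Drift}\label{sec:model}

\subsection{Synthetic Controls with Stable Populations}
In \cite{SSMB22} the causes split as $X=(S,U)$, where $S$ collects those that distinguish the groups. We call the $R\ge2$ values of $S$ \emph{types}, and write $P_j(t)\in\R^R$ for their distribution in group $j$ at time $t$. Theorem~1 of \cite{SSMB22} assumes a common causal mechanism (A1), constant $P_j$ (A2), $n\ge R$ (A3) and overlap (A4). It concludes that $\mu_{0t}=\sum_{j\ge1}\beta_j\mu_{jt}$ for some constant weights.

Its proof uses A3 in the stronger sense that the donor distributions span $\R^R$, and this is needed. For example, take two donors equal to $(\frac12,\frac12)$ and the target $(\frac14,\frac34)$. If the mean outcomes of the two types are $(1,0)$ in one period and $(0,1)$ in another, no constant weights exist. We say that \emph{the donors span} if $P_1(0),\dots,P_n(0)$ span $\R^R$. This implies overlap at $t=0$, and holds for almost all populations when $n\ge R$. So the count $n\ge R$ is already a statement about almost every model.

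\subsection{Invariance Assumptions}
Let $\B_b$, for $b\ge0$, be the space of bounded real functions on $\R$ that extend to entire functions of exponential type at most $\pi b$. Equivalently, these are the bounded continuous functions with spectrum in $[-\pi b,\pi b]$. They have no cycles shorter than $2/b$ periods. The space $\B_0$ consists of the constants, and $b=1$ is the Nyquist frequency of the panel.

\begin{description}[leftmargin=0cm]
\item[A1. (Independent Causal Mechanism)] At each time, the law of $Y(0)$ given $X$ is the same in all groups.
\item[A2$_b$. (Drifting Distributions)] At each time, the law of $U$ given $S$ is the same in all groups. For each $j$, the path $t\mapsto P_j(t)$, $t\in\R$, consists of probability vectors and has coordinates in $\B_b$.
\end{description}

Assumption A1 is unchanged from \cite{SSMB22}, and A2$_0$ is their A2. Under these assumptions $m_t(s)=\E[Y_{ijt}(0)\mid S=s]$ does not depend on $j$, and
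\begin{equation}\label{eq:factor}
\mu_{jt}=P_j(t)\cdot m_t .
\end{equation}
A \emph{model} is a pair $(P,m)$, where $P$ satisfies A2$_b$ and the sequence of \emph{mechanisms} $m_t\in\R^R$ is bounded. The analyst knows $R$ and $b$, but neither $P$ nor $m$. Nothing ties the drift of one group to that of another, or $m_t$ to $m_{t-1}$.

After dropping the last coordinate of each $P_j$, the models form a convex set with nonempty interior in a Banach space with the supremum norm. We use the standard meaning of \emph{almost every} in such a space \cite{HSY92}. The exceptions must lie in a Borel set all of whose translates are null for some compactly supported probability measure. Such a set has empty interior, and in finite dimensions it is just a Lebesgue null set. Our proofs give something concrete: there is one fixed direction such that, on every line in that direction, the exceptions have length zero.

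\subsection{Causal Identifiability}

\begin{theorem}[Causal Identifiability Under Drift]\label{thm:main}
Assume A1 and A2$_b$, with $R\ge2$ types and $n\ge1$ donors. Almost every model is identified if and only if
\begin{equation}\label{eq:threshold}
b+\frac1n<\frac1{R-1}.
\end{equation}
More precisely:
\begin{enumerate}[label=(\alph*)]
\item If \eqref{eq:threshold} holds, then for almost every model there are weights $\beta_1,\dots,\beta_n$ such that
\begin{equation}\label{eq:weights}
P_0(0)=\sum_{j=1}^n\beta_jP_j(0)
\quad\text{and}\quad
\mu_{00}=\sum_{j=1}^n\beta_j\mu_{j0}.
\end{equation}
The same weights satisfy \eqref{eq:weights} in every model with the same pre-intervention data.
\item If \eqref{eq:threshold} fails, there is a nonempty open set of models in each of which the observed data are compatible with a whole interval of values of $\mu_{00}$.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:main} contains the proof. A count suggests the threshold. Each period supplies $n$ differences between donors and target. They must pay for $R-1$ new differences between types, and for about $b$ new degrees of freedom in each of $n(R-1)$ population paths. The inequality $n>(R-1)+n(R-1)b$ is \eqref{eq:threshold}. This count is only a guide, since the problem is bilinear and has infinitely many unknowns.

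Theorem~\ref{thm:main} may exclude special populations, such as those in which some donors are stable or drift in step. The next result covers all of them.

\begin{theorem}[Arbitrary Populations]\label{thm:every}
Assume A1 and A2$_b$, and let $n\ge R$.
\begin{enumerate}[label=(\alph*)]
\item If $b<1/(R(R-1))$, then almost every $m$ has the following property. For every $P$ whose donors span, the model $(P,m)$ is identified, and the conclusion of Theorem~\ref{thm:main}(a) holds for it.
\item If $b\ge1/(R(R-1))$, there is a $P$ whose donors span such that $(P,m)$ is unidentified for all $m$ in a nonempty open set.
\end{enumerate}
\end{theorem}

This is proved in Appendix~\ref{app:every}. Some mechanisms must be excluded even at $b=0$: if all types behave alike before the intervention, those periods say nothing about the populations.

\subsection{Implications}

\paragraph{Identification without constant weights.}
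If $b>0$, then in almost every model no constant weights fit the pre-intervention data, whatever the number of donors. To see this, pick distinct $\omega_0,\dots,\omega_n\in(0,\pi\min(b,1))$. Move mass $\varepsilon\cos(\omega_jt)$ from type $R$ to type $1$ in group $j$, and add $\varepsilon$ to every $m_t(1)$. The coefficient of $\varepsilon^2$ in $\mu_{jt}$ is $\cos(\omega_jt)$, and these sequences are linearly independent. So some minor of order $n+1$ of the pre-intervention panel is a nonzero polynomial in $\varepsilon$. An imperfect fit of classical SC is thus compatible with exact identification.

\paragraph{The value of additional donors.}
With stable populations, donors beyond the first $R$ spanning ones are not needed. With drift, each additional generic donor raises the tolerable bandwidth. For five types, five donors allow cycles longer than 40 periods, and 38 donors allow cycles longer than 9. No number of donors gives almost-everywhere identification once $b\ge1/(R-1)$.

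\paragraph{Long panels with small errors.}
Fix an identified model and a bound $M\ge\sup_t|m_t|$. Consider all models that obey this bound and match the observed means of the last $L$ periods to within $\epsilon_L$. If $\epsilon_L\to0$, their counterfactuals converge uniformly to $\mu_{00}$ as $L\to\infty$. Indeed, the unit ball of $\B_b$ is compact under locally uniform convergence, by Montel's theorem. A sequence of violations would therefore have a pointwise limit point with the same data and a different counterfactual.

\section{Finite Panels}\label{sec:finite}

Now fix the number $T_0$ of pre-intervention periods. We keep \eqref{eq:factor}, and let each $P_j(t)$ be a polynomial of degree at most $q$ that is a probability vector for $t=-T_0,\dots,0$. The case $q=0$ is the model of \cite{SSMB22}, and $q=T_0$ puts no restriction on the populations. ``Almost every'' now refers to Lebesgue measure. For $n\ge R$, define
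\[
w=\Big\lfloor\frac{q(R-1)}{n-R+1}\Big\rfloor,
\qquad
T^*=(R-1)(q+w+1).
\]

\begin{theorem}[Exact Panel Length]\label{thm:finite}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $n\ge R$ and $T_0\ge T^*$, almost every model is identified. For almost every model, there are polynomials $c_1,\dots,c_n$ of degree at most $w$ with
\begin{equation}\label{eq:system}
\sum_{j=1}^n c_j(t)(\mu_{jt}-\mu_{0t})=0\quad(-T_0\le t\le-1),
\qquad \sum_{j=1}^nc_j(0)=1,
\end{equation}
and every such solution gives $\mu_{00}=\sum_jc_j(0)\mu_{j0}$.
\item If $n<R$, or if $n\ge R$ and $T_0<T^*$, almost no model is identified.
\end{enumerate}
\end{theorem}

See Appendix~\ref{app:finite} for the proof. The system \eqref{eq:system} is linear in the coefficients of the $c_j$, and the implied weights $c_j(t)/\sum_ic_i(t)$ are rational functions of time.

One could instead absorb the drift into extra factors and keep constant weights. Matching the target population in that way generically takes $(q+1)(R-1)+1$ donors. Theorem~\ref{thm:finite} needs only $R$ donors for every $q$, and says exactly how many periods this costs. Table~\ref{tab} gives an example.

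\begin{table}[ht]
\centering
\begin{tabular}{l|cccccc}
Donors $n$ & $\le2$ & 3 & 4 & 5 & 6 & $\ge7$\\ \hline
Degree $w$ & -- & 4 & 2 & 1 & 1 & 0\\
Periods $T^*$ & none suffice & 14 & 10 & 8 & 8 & 6
\end{tabular}
\caption{Three types with quadratic drift. Constant weights need seven donors.}\label{tab}
\end{table}

\section{Discussion \& Future Work}\label{sec:disc}

Stable populations are not needed for the fine-grained justification of SC. They can be replaced by a speed limit on demographic change, and we have determined that limit exactly.

Several limitations remain. We treat $R$ and $b$ (or $q$) as known, and we keep A1. Above the threshold, Theorem~\ref{thm:main} gives an open set of unidentified models. We do not know whether almost every model is then unidentified, as it is in the finite case. Finally, the results concern identification and give no rates under sampling noise. The weights may be poorly conditioned near the threshold, and quantifying this is a natural next step.

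\appendix

\section{Proof of Theorem 1}\label{app:main}

Throughout, $r=R-1$ and $k=n-r$. The dot product is bilinear, and $\Pi_d$ is the space of complex polynomials of degree less than $d$. The index of a standard basis vector $\ee_i$ is read modulo the dimension. We write $\log^-a=\max(0,-\log a)$.

\subsection{Reduction to differences}

Let $p_j(t)$ be the first $r$ coordinates of $P_j(t)$, and let $A(t)$ be the $n\times r$ matrix with rows $p_j(t)-p_0(t)$. Put $\alpha_t=m_t(R)$ and $\lambda_t=(m_t(s)-\alpha_t)_{s\le r}$. Then $(p_0,\alpha,A,\lambda)$ are linear coordinates for the model, and
\[
y_t:=(\mu_{jt}-\mu_{0t})_{j=1}^n=A(t)\lambda_t .
\]
The donors span if and only if $\rank[A(0),\one]=r+1$. A \emph{rival} is a pair $(A',\lambda')$, with entries of $A'$ in $\B_b$ and $\lambda'$ bounded, such that $A'(t)\lambda'_t=y_t$ for all integers $t<0$.

\begin{lemma}\label{lem:reduce}
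(i) Suppose the donors span and every rival has $\rank[A(0),A'(0)]\le r$. Then the conclusion of Theorem~\ref{thm:main}(a) holds, and the model is identified.

(ii) Consider an interior point of the set of models. Suppose that, for every small real $\theta$, there is a pair $(A',\lambda')$, tending to $(A,\lambda)$ as $\theta\to0$, with $A'(t)\lambda'_t=y_t$ for $t<0$ and $A'(0)\lambda'_0=y_0-\theta\one$. Then the data are compatible with an interval of values of $\mu_{00}$.
\end{lemma}

\begin{proof}
(i) Choose $\beta$ with $A(0)^\top\beta=0$ and $\beta\cdot\one=1$. Since $A(0)$ has rank $r$, its column space contains that of $A'(0)$. So $A'(0)^\top\beta=0$, which gives \eqref{eq:weights} in the rival model.

(ii) Keep $p_0$, and choose $\alpha'_t$ so that $\mu'_{0t}=\mu_{0t}$ for $t<0$ and $\mu'_{00}=\mu_{00}+\theta$. For small $\theta$ this is a model, and all its observed means are unchanged.
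\end{proof}

\subsection{Three auxiliary lemmas}

One matrix serves for both directions of the theorem. For $k\ge1$, let $G(u)$ be the real $n\times r$ matrix, in monomial bases, of multiplication by $(X_1\cos u+X_2\sin u)^k$ from binary forms of degree $r-1$ to binary forms of degree $n-1$. Its entries are trigonometric polynomials of degree at most $k$. The columns of $G(0)$ are $r$ distinct basis vectors, so $\rank[G(0),\one]=r+1$.

\begin{lemma}\label{lem:H}
We have $e^{iku}G(u)=H(e^{2iu})$ for a polynomial matrix $H$ of degree at most $k$. The map $c\mapsto H^\top c$ is a bijection from $\Pi_r^n$ to $\Pi_n^r$. For every $d\ge r$, it maps $\Pi_d^n$ onto $\Pi_{d+k}^r$.
\end{lemma}

\begin{proof}
With $Z_1=(X_1+iX_2)/2$ and $Z_2=-(X_1-iX_2)/2$,
\[
X_1\cos u+X_2\sin u=e^{-iu}(Z_1-e^{2iu}Z_2).
\]
This gives $H$. Put $z=Z_1/Z_2$. After constant changes of basis, $H(x)$ is multiplication by $(z-x)^k$ on polynomials in $z$ of degree less than $r$.

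Suppose $c\in\Pi_r^n$ and $H^\top c=0$. View $c(x)$ as a linear functional on polynomials $f(z)$ of degree less than $n$. It kills $(z-x)^j$ for $k\le j<n$. By Taylor's formula,
\[
c(x)[f]=\sum_{j<k}a_j(x)f^{(j)}(x),\qquad a_j(x)=c(x)[(z-x)^j]/j! .
\]
This differential operator maps $\Pi_n$ into $\Pi_r$, so its kernel has dimension at least $k$. A nonzero linear differential operator of order less than $k$ has at most $k-1$ independent solutions. Hence all $a_j$ vanish, and $c=0$. Both spaces have dimension $nr$, so the map is bijective. Multiplying by $1,x,\dots,x^{d-r}$ gives the last claim.
\end{proof}

Next we work on a long window $[-L,0)$, with $L$ an integer. A polynomial in $x$ is viewed as a function of time through $x=e^{2\pi it/L}$. We give $\Pi_d$ the Euclidean norm of the coefficients, and $\C^L$ the norm $(L^{-1}\sum_t|v_t|^2)^{1/2}$. For $c\in\Pi_d$ with $d\le L$,
\[
\|c\|^2=\frac1L\int_{-L}^0|c|^2\,dt=\frac1L\sum_{t=-L}^{-1}|c|^2 .
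\]
Put $\lambda^*_t=\ee_t\in\R^r$. If $r$ divides $L$, the sampling map
\begin{equation}\label{eq:sampling}
\Pi_{L/r}^r\to\C^L,\qquad g\mapsto(g\cdot\lambda^*_t)_{-L\le t<0},
\end{equation}
is $r^{-1/2}$ times a unitary map. This is because it evaluates each component of $g$ on a rotated copy of the roots of unity of order $L/r$.

\begin{lemma}\label{lem:window}
Let $0<\eta<1$ and $J=[-(1-\eta)L,0)$. There is $\delta=\delta(\eta)>0$ such that the following hold for each $f\in\B_v$.

(i) For large $L$ there is $\tilde f=\sum_{|\nu|\le(v+\eta)L/2}a_\nu x^\nu$ with $\sup|\tilde f|\le\sup|f|$ and $|f-\tilde f|\le e^{-\delta L}$ on $J$.

(ii) If $f\ne0$, there are $\epsilon_L\to0$ such that $|f|\ge e^{-\epsilon_LL}$ on $[-L,0)$ outside a set of measure $o(L)$.
\end{lemma}

\begin{proof}
(i) Let $a=4/(\eta L)$ and $p=\lfloor\eta^2L/4\rfloor$. Let $\psi$ be the probability density proportional to $(\sin(at)/(at))^{2p}$. Its spectrum lies in $[-\pi\eta,\pi\eta]$. Since $\int(\sin u/u)^{2p}du$ is at least a constant times $p^{-1/2}$, the mass of $\psi$ on $|t|>\eta L/2$ is $O(4^{-p})$.

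Let $\varphi$ be the convolution of $\psi$ with the indicator of $[-L+\eta L/2,\eta L/2]$. Then $\varphi\ge0$, $\sum_{l\in\Z}\varphi(t+lL)=1$, and $1-\varphi=O(4^{-p})$ on $J$. Put $\tilde f(t)=\sum_l(\varphi f)(t+lL)$. The integrable function $\varphi f$ has spectrum in $[-\pi(v+\eta),\pi(v+\eta)]$, so its periodization has the stated form. Finally, $|\tilde f|\le\sup|f|$ and $|f-\tilde f|\le2(1-\varphi)\sup|f|$. So $\delta=\eta^2/4$ works.

(ii) A nonzero entire function of exponential type that is bounded on $\R$ satisfies $\int\log^-|f(t)|\,(1+t^2)^{-1}dt<\infty$ \cite[Ch.~III]{Koo88}. By dominated convergence, $\int_{-L}^0\log^-|f|\le\epsilon_L^2L^2$ for some positive $\epsilon_L\to0$. Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:det}
Let $L$ run through a sequence with $\sum1/L<\infty$. Let $f_L$ be complex polynomials of degree at most $2L$ whose leading coefficients have modulus at least $e^{-CL}$. Then $\log^-|f_L(\varepsilon)|=o(L^2)$ for almost every real $\varepsilon$.
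\end{lemma}

\begin{proof}
For each $z\in\C$ we have $\int_\R\log^-|\varepsilon-z|\,d\varepsilon\le2$. Factoring $f_L$ shows that $\log^-|f_L|$ has integral $O(L)$ over any bounded interval. So $\sum_LL^{-2}\log^-|f_L|$ is locally integrable, and hence finite almost everywhere.
\end{proof}

\subsection{Part (a)}

Assume \eqref{eq:threshold}. Then $k\ge1$, $rb<1$, and
\[
\frac{rb}{k}<\frac1n<\frac1r-b .
\]
By Dirichlet's approximation theorem, there is a sequence of multiples $L$ of $nr$, with $\sum1/L<\infty$, and integers $N=N(L)\ge0$ with $bL/k-N\to0$. All limits below are along this sequence. Put $d_1=L/n$ and $d_2=L/r-kN$. For large $L$,
\begin{equation}\label{eq:gap}
rN\le d_1<d_2\le L,\qquad \frac{d_2-d_1}{L}\to\frac1r-b-\frac1n>0 .
\end{equation}
Define the operator $\mathcal Y_d:\Pi_d^n\to\C^L$ by $\mathcal Y_dc=(c\cdot y_t)_{-L\le t<0}$, and let $\rho_i=r(d_i+kN)\le L$. Call the data \emph{regular} if, for $i=1,2$, the product of the $\rho_i$ largest singular values of $\mathcal Y_{d_i}$ is at least $e^{-o(L^2)}$. This is a Borel condition on $(A,\lambda)$.

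We first show that regularity is generic. We then show that it forces $\rank[A,A']\le r$ for every rival.

\paragraph{Step 1: almost every model has regular data and spanning donors.}
Let $A^*(t)=G(\pi bt/k)$, whose entries lie in $\B_b$. Let $\mathcal Y^*_d$ be the operator of the pair $(A^*,\lambda^*)$. We claim that $\mathcal Y^*_{d_i}$ has $\rho_i$ singular values bounded below by a positive constant.

On the window, $A^*(t)$ is uniformly within $o(1)$ of $G(\pi Nt/L)=e^{-i\pi kNt/L}H(x^N)$. Making this replacement changes the operator by $o(1)$ in norm. Up to unimodular factors, the new operator is
\begin{equation}\label{eq:syl}
\Pi_{d_i}^n\to\Pi_{d_i+kN}^r,\qquad c\mapsto H(x^N)^\top c,
\end{equation}
followed by \eqref{eq:sampling}. Here we use $d_i+kN\le L/r$.

If $b>0$, sort the exponents by their residues modulo $N$. This splits \eqref{eq:syl} into an orthogonal sum of maps $H^\top:\Pi_d^n\to\Pi_{d+k}^r$, with $d$ equal to $\lfloor d_i/N\rfloor$ or $\lceil d_i/N\rceil$. These values of $d$ are bounded, and at least $r$ by \eqref{eq:gap}. So only finitely many maps occur, and each is onto by Lemma~\ref{lem:H}. If $b=0$, then $N=0$ for large $L$, and $H(1)=G(0)$ has rank $r$. In both cases \eqref{eq:syl} has a uniformly bounded right inverse, which proves the claim.

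Now fix any $(A,\lambda)$. The operator of $(A+\varepsilon A^*,\lambda+\varepsilon\lambda^*)$ is quadratic in $\varepsilon$, with leading coefficient $\mathcal Y^*_{d_i}$. Compress it to the top $\rho_i$ left and right singular vectors of $\mathcal Y^*_{d_i}$. The determinant of the compression is a polynomial in $\varepsilon$ to which Lemma~\ref{lem:det} applies. Its modulus is at most the product of the $\rho_i$ largest singular values of the whole operator. So the data are regular for almost every $\varepsilon$.

Since $\rank[A^*(0),\one]=r+1$, we also have $\rank[A(0)+\varepsilon A^*(0),\one]=r+1$ for all but finitely many $\varepsilon$. The uniform measure on a segment in the direction $(A^*,\lambda^*)$ completes this step.

\paragraph{Step 2: an approximate rank.}
Fix a model with regular data, and any rival $(A',\lambda')$. Fix $0<\eta<1$, take $J$ and $\delta$ from Lemma~\ref{lem:window}, and put $\tau=e^{2\delta L}$. The $O(\cdot)$ and $o(\cdot)$ terms below may depend on the model, the rival and $\eta$. For a positive semidefinite form $Q$ on $\Pi_d^n$, with $d\le L$, define
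\[
F_d(Q)=\frac{\log\det(I+\tau Q)}{\log\tau}.
\]
The following properties are immediate. The function $F_d$ is monotone in $Q$, and $F_d(CQ)\le F_d(Q)+O(1)$ for a constant $C$. If $\|Q\|=O(1)$, then $F_d(Q)\le\rank Q+O(1)$. If $\|Q\|=O(1/\tau)$, then $F_d(Q)=O(1)$. Moreover,
\begin{equation}\label{eq:submod}
F_d(Q_1+Q_2+Q_3)+F_d(Q_3)\le F_d(Q_1+Q_3)+F_d(Q_2+Q_3).
\end{equation}
Indeed, $\log\det(M+\tau Q_1)-\log\det M=\int_0^\tau\tr\big((M+uQ_1)^{-1}Q_1\big)du$ is decreasing in the positive definite matrix $M$. Taking $Q_3=0$ shows that $F_d$ is subadditive.

For a bounded matrix function $B$ with $n$ rows, consider the forms
\[
Q_B(c)=\frac1L\int_J|B(t)^\top c|^2dt+\frac1L\sum_{t\in J\cap\Z}|B(t)^\top c|^2,
\qquad
Q_y(c)=\frac1L\sum_{t\in J\cap\Z}|y_t\cdot c|^2 .
\]
Put
\[
h(d)=F_d(Q_A+Q_{A'}),\qquad \ell(d)=r(d+bL).
\]
The sequence $h$ is concave. To see this, recall the Koteljanskii inequality for the principal minors of a positive definite matrix \cite[\S7.8]{HJ13}:
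\[
\det M[I_1\cup I_2]\,\det M[I_1\cap I_2]\le\det M[I_1]\,\det M[I_2].
\]
Apply it to $M=I+\tau(Q_A+Q_{A'})$, with the coordinates of exponents $\{0,\dots,d-1\}$ and $\{1,\dots,d\}$. The forms are invariant under multiplication by $x$, so we get $h(d+1)+h(d-1)\le2h(d)$.

\paragraph{Step 3: an upper bound on $h(L)$.}
Approximate the entries of $A$ as in Lemma~\ref{lem:window}(i), obtaining $\tilde A$. Then $Q_A\le2Q_{\tilde A}+O(1/\tau)I$. Each of the $r$ components of $\tilde A^\top c$ lies in the span of at most $d+(b+\eta)L$ fixed powers of $x$. This bounds the rank of $Q_{\tilde A}$. The same holds for $A'$, so
\begin{equation}\label{eq:up}
F_d(Q_A),\ F_d(Q_{A'})\le\ell(d)+r\eta L+O(1).
\end{equation}
The form $\|\mathcal Y_dc\|^2$ is $Q_y$ plus a bounded semidefinite form of rank at most $\eta L+1$. By regularity, its value under $F_{d_i}$ is at least $\rho_i-o(L)$. Since $\rho_i=\ell(d_i)+o(1)$, subadditivity gives
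\begin{equation}\label{eq:low}
F_{d_i}(Q_y)\ge\ell(d_i)-\eta L-o(L),\qquad i=1,2.
\end{equation}
Both pairs reproduce the data, and $\lambda,\lambda'$ are bounded. Therefore $Q_y\le CQ_A$ and $Q_y\le CQ_{A'}$ for a constant $C$. The first inequality and \eqref{eq:low} give
\[
h(d_1)\ge\ell(d_1)-\eta L-o(L).
\]
Using both inequalities in \eqref{eq:submod} with $Q_3=Q_y$, and then \eqref{eq:up} and \eqref{eq:low}, gives
\begin{align*}
h(d_2)&\le F_{d_2}(Q_A)+F_{d_2}(Q_{A'})-F_{d_2}(Q_y)+O(1)\\
&\le\ell(d_2)+(2r+1)\eta L+o(L).
\end{align*}
To the right of $d_2$, the concave sequence $h-\ell$ lies below its secant line through $d_1$ and $d_2$. By \eqref{eq:gap},
\begin{equation}\label{eq:hL}
h(L)\le r(1+b)L+K\eta L+o(L),
\end{equation}
where $K$ depends only on $n$, $r$ and $b$.

\paragraph{Step 4: the rival has no new direction.}
Suppose that $B=[A,A']$ has rank at least $r+1$ at some real $t$. Then one of its minors of order $r+1$ is a nonzero element of $\B_{(r+1)b}$. Apply Lemma~\ref{lem:window}(ii) to this minor. Since $B$ is bounded, we obtain a number $\sigma=e^{-o(L)}$ and a set $\Omega\subset J$ of measure $(1-\eta)L-o(L)$ on which $B(t)$ has at least $r+1$ singular values $\ge\sigma$.

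Let $E(t)$ be the spectral projection of $B(t)B(t)^\top$ for $[\sigma^2,\infty)$. On $\Pi_L^n$, put $Q_0(c)=L^{-1}\int_\Omega|E(t)c|^2dt$. Then
\[
0\le Q_0\le I,\qquad \tr Q_0=\int_\Omega\tr E(t)\,dt\ge(r+1)|\Omega|,\qquad Q_A+Q_{A'}\ge\sigma^2Q_0 .
\]
For $0\le u\le1$ we have $\log(1+\tau\sigma^2u)\ge u\log(1+\tau\sigma^2)$. Summing over the eigenvalues of $Q_0$ yields
\[
h(L)\ge(r+1)(1-\eta)L-o(L).
\]
With \eqref{eq:hL}, this gives $(r+1)(1-\eta)\le r(1+b)+K\eta$. Letting $\eta\to0$ gives $rb\ge1$, a contradiction.

So $\rank[A(t),A'(t)]\le r$ for every $t$ and every rival. Step 1 and Lemma~\ref{lem:reduce}(i) finish the proof of (a). \qed

\subsection{Part (b)}

Suppose first that $n\le r$. The interior models with $\rank A(0)=n$ form a nonempty open set. In each of them, Lemma~\ref{lem:reduce}(ii) applies with a change of $\lambda_0$ alone.

Now let $k\ge1$ and $b\ge b_c:=1/r-1/n=k/(nr)$. Take
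\[
A(t)=\gamma\,G\Big(\frac{\pi t}{nr}\Big),\qquad\lambda=\lambda^*,\qquad p_0\equiv(1/R,\dots,1/R),\qquad\alpha=0 .
\]
For small $\gamma>0$ this is an interior model, and its donors span. Let $W$ be the Hilbert space of real $L^2(\R)$ functions with spectrum in $[-\pi b_c,\pi b_c]$. It embeds continuously in $\B_b$, and sampling at the integers is a bounded map $W\to\ell^2(\Z)$. We claim that the linearization
\begin{equation}\label{eq:lin}
(\Delta,\xi)\mapsto\big(\Delta(t)\lambda_t+A(t)\xi_t\big)_t
\end{equation}
maps $W^{n\times r}\times\ell^2(\Z)^r$ onto $\ell^2(\Z)^n$. The map is real, so it suffices to prove this over $\C$.

The times $t=s+ru$, $u\in\Z$, involve only column $s$ of $\Delta$. So we may treat each $s\in\{1,\dots,r\}$ separately. As sequences in $u$, the entries of that column are arbitrary $\ell^2$ sequences with spectrum in $[-\pi k/n,\pi k/n]$. Multiply \eqref{eq:lin} by $e^{i\pi ku/n}$ and absorb a nonzero constant into $\xi$. By Lemma~\ref{lem:H}, the map becomes
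\[
(a,\xi)\mapsto a+H(\zeta x)\xi,\qquad x=e^{2\pi iu/n},\quad\zeta=e^{2\pi is/(nr)},
\]
where $a$ has spectrum in $[0,2\pi k/n]$.

Let $V\subset\ell^2(\Z)$ consist of the sequences with spectrum in $[0,2\pi/n]$. Then $\ell^2(\Z)=\bigoplus_{0\le j<n}x^jV=\mathcal A\otimes V$, where $\mathcal A=\C[x]/(x^n-1)$. The entries of $a$ range over $\Pi_k\otimes V$. So it suffices to prove the finite-dimensional identity
\[
\Pi_k^n+H(\zeta x)\mathcal A^r=\mathcal A^n .
\]
Pair two vectors over $\mathcal A$ by taking the coefficient of $x^{n-1}$ in their dot product. This pairing is nondegenerate. Suppose $c\in\mathcal A^n$ annihilates the left side. Since it annihilates $\Pi_k^n$, its representative has degree less than $n-k=r$. Since it annihilates the second summand, $H(\zeta x)^\top c\equiv0$ modulo $x^n-1$. But this polynomial has degree less than $n$, so it is zero. Lemma~\ref{lem:H}, in the variable $\zeta x$, gives $c=0$. This proves the claim.

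The map \eqref{eq:lin} remains onto when we restrict to $t\le0$. It depends continuously, in operator norm, on $(A,\lambda)$ in the supremum norm. Surjective operators form an open set, so it is onto at every model in a neighborhood of ours.

At each such model, \eqref{eq:lin} is the derivative at zero of the continuous quadratic map $(\Delta,\xi)\mapsto\big((A+\Delta)(t)(\lambda_t+\xi_t)-y_t\big)_{t\le0}$ between Hilbert spaces. By the implicit function theorem, this map has a continuous local right inverse that sends $0$ to $0$. Apply it to the sequence equal to $-\theta\one$ at $t=0$ and to zero elsewhere. Lemma~\ref{lem:reduce}(ii) gives (b).

A nonempty open set is never exceptional, so (a) and (b) give the equivalence. \qed

\section{Proof of Theorem 2}\label{app:every}

\paragraph{Part (a).}
The hypothesis says that $\kappa:=1/r-Rb>0$. Let $L$ run through multiples of $r$ with $\sum1/L<\infty$. Define the square map $\Lambda:\Pi_{L/r}^r\to\C^L$ by $\Lambda f=(f\cdot\lambda_t)_{-L\le t<0}$. Along the line $\lambda+\varepsilon\lambda^*$, its determinant in orthonormal bases has a leading coefficient of modulus $r^{-L/2}$, by \eqref{eq:sampling}. So by Lemma~\ref{lem:det}, almost every $m$ satisfies
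\begin{equation}\label{eq:detL}
\log^-|\det\Lambda|=o(L^2).
\end{equation}
Fix such an $m$. We claim that
\begin{equation}\label{eq:unique}
g\in\B_{Rb}^r\ \text{ and }\ g(t)\cdot\lambda_t=0\ \text{ for all integers }t<0\quad\Longrightarrow\quad g=0 .
\end{equation}

Suppose $g\ne0$. Apply Lemma~\ref{lem:window} with $\eta=\kappa/8$. It gives an approximation $\tilde g$ with exponents $|\nu|\le\nu_0=\lfloor(Rb+\eta)L/2\rfloor$. It also gives a set $\Omega\subset J$ of measure $(1-\eta)L-o(L)$ on which $|\tilde g|\ge e^{-\delta L/2}$. Let $d=L/r-2\nu_0\ge(\kappa-\eta)L$. For $u\in\Pi_d$, put $f_u=x^{\nu_0}u\tilde g\in\Pi_{L/r}^r$.

The form $L^{-1}\int_{[-L,0)\setminus\Omega}|u|^2$ on $\Pi_d$ has trace at most $\eta L+o(L)$. So at most $2\eta L+o(L)$ of its eigenvalues exceed $1/2$. Take $u$ orthogonal to the corresponding eigenvectors, and vanishing at the at most $\eta L+1$ integers of $[-L,0)\setminus J$. These $u$ form a space of dimension at least $\kappa L/2-o(L)$, on which
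\[
\|f_u\|\ge2^{-1/2}e^{-\delta L/2}\|u\|,\qquad\|\Lambda f_u\|\le Ce^{-\delta L}\|u\| .
\]
So $\Lambda$ has at least $\kappa L/2-o(L)$ singular values of size $O(e^{-\delta L/2})$. The others are $O(1)$. This contradicts \eqref{eq:detL} and proves \eqref{eq:unique}.

Now take any $P$ whose donors span, and any rival. Let $\rho\le r$ be the largest rank of $A'(t)$ over real $t$. Suppose $\rank[A(0),A'(0)]>r$. Over the field of meromorphic functions, $A'$ has rank $\rho$, and some column $a$ of $A$ lies outside its column space. So $a$ and some $\rho$ columns of $A'$ have a minor of order $\rho+1$ that is not identically zero.

Expanding along $a$ writes this minor as $c\cdot a$, where $c\in\B_{rb}^n$. We have $A'^\top c=0$, because $A'$ has rank $\rho$. Thus $g=A^\top c$ is a nonzero element of $\B_{Rb}^r$, and for integers $t<0$,
\[
g(t)\cdot\lambda_t=c(t)\cdot y_t=c(t)\cdot A'(t)\lambda'_t=0 .
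\]
This contradicts \eqref{eq:unique}. So Lemma~\ref{lem:reduce}(i) applies.

\paragraph{Part (b).}
With exactly $R$ donors, $b_c=1/r-1/R=1/(R(R-1))$. The proof of Theorem~\ref{thm:main}(b) gives populations with $R$ spanning donors that are unidentified for an open set of mechanisms. Add $n-R$ copies of the first donor, both to the model and to its competitors. \qed

\section{Proof of Theorem 3}\label{app:finite}

We keep the notation $A,\lambda,y,r,k$. The entries of $A$ are now real polynomials of degree at most $q$, and Lemma~\ref{lem:reduce}(ii) holds with the same proof. The models form a convex set with nonempty interior, so almost every model is interior. If $n\le r$, then $\rank A(0)=n$ almost everywhere, and changing $\lambda_0$ alone proves (b). So assume $k\ge1$.

A linear map that depends polynomially on $(A,\lambda)$ has full rank almost everywhere if it has full rank at one point. We now build such a point.

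\paragraph{A test matrix.}
Choose distinct positive numbers $z_1,\dots,z_{qr}$. Define diagonal matrices $D$ and $E$, of sizes $r$ and $k$, and a $k\times r$ matrix $\Gamma$, by
\[
D_{ss}=\prod_{i\equiv s\ (\mathrm{mod}\ r)}(t-z_i),\qquad
E_{jj}=\prod_{i\equiv j\ (\mathrm{mod}\ k)}(t-z_i),\qquad
\Gamma=\sum_{i=1}^{qr}\frac{\ee_i\,\ee_i^\top}{t-z_i}.
\]
In the last sum, the first basis vector is in $\R^k$ and the second is in $\R^r$. Each $D_{ss}$ has degree $q$. The degrees $w_j$ of the $E_{jj}$ lie in $\{w,w+1\}$ and sum to $qr$. Put
\[
A^\circ=\begin{pmatrix}D\\-\Gamma D\end{pmatrix},\qquad C=\begin{pmatrix}E\Gamma&E\end{pmatrix}.
\]
Both matrices are polynomial. The degree of $A^\circ$ is at most $q$, and row $j$ of $C$ has degree $w_j$. Also $CA^\circ=0$, and for $t\le0$ the kernel of $C(t)$ equals the column space of $A^\circ(t)$.

\paragraph{Part (a).}
Let $\mathcal N(A)$ be the space of real polynomial vectors $c$ of degree at most $w$ with $A^\top c=0$. Counting coefficients gives, for every $A$,
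\begin{equation}\label{eq:count}
\dim\mathcal N(A)\ge n(w+1)-r(q+w+1)=k(w+1)-qr\ge1 .
\end{equation}
A polynomial vector $(c',c'')$ annihilates $A^\circ$ exactly when $c'=\Gamma^\top c''$. By taking residues, $\Gamma^\top c''$ is polynomial exactly when $E_{jj}$ divides $c''_j$ for every $j$. Its degree is then at most that of $c''$. So $\dim\mathcal N(A^\circ)=\sum_j(w+1-w_j)=k(w+1)-qr$.

Dividing a nonzero element of $\mathcal N(A^\circ)$ by a power of $t$ gives one with $c(0)\ne0$. After a change of basis of $\R^n$, we may assume $c(0)\cdot\one=1$. At the resulting matrix, the map $c\mapsto(A^\top c,\,c(0)\cdot\one)$ has full rank $r(q+w+1)+1$. Hence, for almost every $A$, the space $\mathcal N(A)$ has dimension $k(w+1)-qr$ and contains a vector with $c(0)\cdot\one=1$. This vector solves \eqref{eq:system}.

Next, consider the map $g\mapsto(g(t)\cdot\lambda_t)_{-T_0\le t<0}$ on vectors of $r$ polynomials of degree at most $q+w$. It is injective for $\lambda=\lambda^*$, because each residue class modulo $r$ contains at least $q+w+1$ of the times. So it is injective for almost every $\lambda$. For such $\lambda$, any $c$ of degree at most $w$ with $c(t)\cdot y_t=0$ in all pre-intervention periods lies in $\mathcal N(A)$. In particular, every solution of \eqref{eq:system} has $c(0)\cdot y_0=0$, which is the stated formula for $\mu_{00}$.

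Finally, let $(A',\lambda')$ come from any model with the same observed data. Each $c\in\mathcal N(A')$ has $c(t)\cdot y_t=0$ before the intervention, so $\mathcal N(A')\subset\mathcal N(A)$. By \eqref{eq:count} the two spaces are equal. So the same formula gives the counterfactual of the other model.

\paragraph{Part (b).}
Let $T_0<T^*$. Each residue class modulo $r$ then contains at most $q+w+1$ of the times $-T_0,\dots,0$. We claim that the linearization \eqref{eq:lin} at $(A^\circ,\lambda^*)$, with $\deg\Delta\le q$, is onto $\R^{n(T_0+1)}$.

As before, we treat each residue class separately. The term $A^\circ(t)\xi_t$ fills the kernel of $C(t)$. So it suffices to show that the values $C(t)a(t)$ on the class can be prescribed freely, with $a$ a vector of $n$ polynomials of degree at most $q$.

The map $a\mapsto Ca$ takes values in the space of vectors whose $j$th entry has degree at most $q+w_j$. That space has dimension $k(q+1)+qr=n(q+1)-r$. If $a=(a',a'')$ is in the kernel, then $a''=-\Gamma a'$ is polynomial. Hence each $a'_s$ is a constant multiple of $D_{ss}$, and the kernel has dimension at most $r$. So the map is onto that space. Since $q+w_j+1\ge q+w+1$, interpolation proves the claim.

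The linearization is therefore onto for almost every $(A,\lambda)$. The implicit function theorem and Lemma~\ref{lem:reduce}(ii) show that almost no model is identified. \qed

\end{document}
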